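\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\res}{\upharpoonright}
\newcommand{\fr}{{}^{\smallfrown}}
\newcommand{\lrangle}[1]{\langle #1\rangle}
\newcommand{\nil}{\langle\rangle}
\newcommand{\dg}[1]{\mathbf{#1}}

\title[Below the Muchnik Degrees]{Below the Muchnik Degrees:\\ Nested Disjunctions and Noncupping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A problem is superfluous for a harder one if its solutions never help to solve the harder one, whatever else is available.
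We prove that every Muchnik degree of a $\Pi^0_1$ subset of Cantor space is the least upper bound of the $\Pi^0_1$ Muchnik degrees that are superfluous for it.
Hence every nonzero degree has the strong anticupping property, and the noncuppable degrees form an automorphism base.
Moreover, every nontrivial interval has an interior element that does not cup to its top, which strengthens the density theorem of Binns, Shore and Simpson.
The same witnesses are superfluous for all seven reducibilities of Higuchi and Kihara.
The proof rests on a basis theorem, valid over every oracle, for a disjunction nested along an ill-founded tree.
\end{abstract}

\maketitle

\section{Summary}

\subsection{Introduction}

Suppose that we are asked for a completion of Peano Arithmetic, and that we may toss a coin.
The coin yields something that no algorithm can produce.
Still, it is useless for our task, and it stays useless whatever oracle we hold: if an oracle and a coin compute a completion with positive probability, then the oracle computes one alone, by a majority vote.
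In the language of mass problems, the Muchnik degree of randomness does not cup to the top degree (Simpson \cite{Sim05}).

Does every unsolvable effectively closed problem $P$ have a coin of its own?
That is, we look for an unsolvable effectively closed problem $Q$, easier than $P$, which never helps to solve $P$.
Randomness will not do in general, since it may solve $P$.
Cohen genericity never helps, but it is not an effectively closed problem; indeed, a $\Pi^0_1$ set solved by all sufficiently generic reals has a computable member.

The question has a lattice-theoretic form.
Borrowing a word from module theory, we say that $\dg{b}$ is \emph{superfluous} for $\dg{a}$, written $\dg{b}\ll\dg{a}$, if
\[
\dg{b}\leq\dg{a}\quad\text{and}\quad(\forall\dg{c})\;(\dg{a}\leq\dg{b}\vee\dg{c}\;\rightarrow\;\dg{a}\leq\dg{c}).
\]
A degree $\dg{a}$ has the \emph{strong anticupping property} if some nonzero degree is superfluous for it.
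A degree superfluous for the top element is called \emph{noncuppable}.
Among the c.e.\ Turing degrees there are nonzero degrees without the anticupping property, by Harrington's plus-cupping theorem \cite{FS}.

Higuchi and Kihara \cite{HK1} isolated seven reducibilities, ranging from Medvedev's to Muchnik's, by means of learnability and piecewise computability.
Each gives a lattice of degrees of nonempty $\Pi^0_1$ subsets of Cantor space.
Cenzer, Kihara, Weber and Wu \cite{CKWW} found noncuppable degrees in the Medvedev case.
The closest earlier work is \cite{HK2}, where the strong anticupping property is proved for all nonzero degrees in two of the seven lattices: for the Medvedev degrees by concatenation, and for the learnable degrees by hyperconcatenation.
These operations preserve the Muchnik degree, so they cannot give the result for the Muchnik lattice.
The same is true of their iterations along well-founded trees.
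Muchnik reductions are hard to control, and even the density of this lattice was a long-standing problem until Binns, Shore and Simpson \cite{BSS} proved it.

We show that nesting a disjunction along an \emph{ill-founded} tree leaves the Muchnik degree, and produces superfluous problems for all seven reducibilities at once.
In the Muchnik lattice, there are enough of these problems to determine every degree.

\subsection{Results}

For a reducibility $\leq_r$, we say that $Q$ is \emph{$r$-superfluous} for $P$ if $Q\leq_rP$ and, for every set $R\subseteq\nn^\nn$,
\[
P\leq_rQ\otimes R\quad\Longrightarrow\quad P\leq_rR.
\]
No definability is required of $R$.
Below, $\leq^\omega_1$ is Muchnik reducibility.

\begin{main}
Let $P$ and $C$ be nonempty $\Pi^0_1$ subsets of $2^\nn$ with $P\not\leq^\omega_1C$.
Then there is a nonempty $\Pi^0_1$ set $Q\subseteq 2^\nn$ such that $Q\not\leq^\omega_1C$, and $Q$ is $r$-superfluous for $P$ for each of the seven reducibilities $\leq_r$.
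\end{main}

In Section 2, we introduce the nested disjunction $N(T,S)$ of a tree $T$ along a tree $S$.
Each of its members either computes a path through $T$, or computes a path through $S$ in the limit.

In Section 3, we prove a basis theorem for $N(T,S)$.
For \emph{every} oracle $G$ computing no path through $T$, there is $x\in N(T,S)$ such that $x\oplus G$ still computes no such path.
The jump of $x\oplus G$ can be prescribed as well.
This settles the Muchnik case.

In Section 4, we treat the other six reducibilities.

In Section 5, we prove the Main Theorem and obtain the following consequences.
\begin{itemize}
\item In each of the seven lattices, every nonzero degree has the strong anticupping property.
\item In the Muchnik lattice, $\dg{a}=\sup\{\dg{b}:\dg{b}\ll\dg{a}\}$ for every $\dg{a}$.
In particular, every degree is the least upper bound of the noncuppable degrees below it.
\item In the Muchnik lattice, if $\dg{c}<\dg{a}$, then some $\dg{d}$ with $\dg{c}<\dg{d}<\dg{a}$ is superfluous for $\dg{a}$ in the interval $[\dg{c},\dg{a}]$.
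\end{itemize}
The Main Theorem also holds for $\Pi^0_1$ subsets of Baire space.
It therefore applies to the Muchnik degrees of $\Sigma^0_3$ sets, and this level of the arithmetical hierarchy is optimal.

\subsection{Notations and Conventions}

For a tree $T\subseteq\nn^{<\nn}$, the set of its infinite paths is $[T]$, and $T$ is \emph{ill-founded} if $[T]\neq\emptyset$.
A set is \emph{special} if it is nonempty and has no computable member.
We say that $G\in\nn^\nn$ \emph{omits} $P\subseteq\nn^\nn$ if $G$ computes no member of $P$.
Put $P\otimes Q=\{f\oplus g:f\in P\ \&\ g\in Q\}$.

Let $\{\Phi_e\}_{e\in\nn}$ enumerate the Turing functionals.
For a finite string $\rho$, the expression $\rho\oplus G$ abbreviates $\rho\oplus(G\res|\rho|)$.
We let $\Phi_e(\rho\oplus G)$ be the longest string of length at most $|\rho|$ that $\Phi_e$ computes from $\rho\oplus G$ in $|\rho|$ steps.
It is monotone in $\rho$.

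A \emph{learner} is a total computable function $\Psi:\nn^{<\nn}\to\nn$.
It \emph{solves $P$ on $g$} if $e=\lim_n\Psi(g\res n)$ exists and $\Phi_e(g)\in P$.
The seven reducibilities of \cite[Section 2]{HK1} are as follows.
\begin{itemize}
\item $P\leq^1_1Q$ (Medvedev): one functional maps $Q$ into $P$.
\item $P\leq^{<\omega}_1Q$: there are finitely many functionals such that each $g\in Q$ is mapped into $P$ by one of them.
\item $P\leq^\omega_1Q$ (Muchnik): each $g\in Q$ computes a member of $P$.
\item $P\leq^1_\omega Q$: one learner solves $P$ on every $g\in Q$.
\item $P\leq^1_{<\omega}Q$ and $P\leq^1_{\omega|<\omega}Q$: the same, with a fixed bound on the number of mind changes, respectively on the number of distinct conjectures.
\item $P\leq^{<\omega}_\omega Q$: there is a finite team of learners such that, on each $g\in Q$, one of them solves $P$.
\end{itemize}
We use the following facts from \cite{HK1}.
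All seven relations are preorders, each is implied by $\leq^1_1$, and each implies $\leq^\omega_1$.
Both $\leq^1_{<\omega}$ and $\leq^1_{\omega|<\omega}$ imply $\leq^{<\omega}_1$.
For each of the seven, the degrees of nonempty $\Pi^0_1$ subsets of $2^\nn$ form a lattice with a top element, in which $\otimes$ gives the join.
The nonzero degrees are those of the special sets.
The Muchnik lattice $\mathcal{P}^\omega_1$ is often denoted by $\mathcal{E}_w$.

\section{Nested Disjunctions along Ill-Founded Trees}

\subsection{The Nested Backtrack Model}

Throughout Sections 2--4, $T$ and $S$ are computable ill-founded subtrees of $\nn^{<\nn}$, and $P=[T]$.

\medskip

\noindent
{\bf The nested backtrack model}:
A verifier keeps a finite stack of tapes, each of which holds a node of $T$.
The stack carries an address, which is a node of $S$ with one entry between any two consecutive tapes.
At every stage the verifier must lengthen the word on some tape.
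In return, everything deeper than that tape may be erased and rewritten, including the deeper entries of the address.

\begin{definition}
A \emph{configuration} is a tuple $u=(\tau_0,\dots,\tau_m;\xi)$, where $\tau_i\in T$, $\xi\in S$ and $|\xi|=m$.
We call $m$ its \emph{depth}, $\xi$ its \emph{address}, and $\tau_i$ its \emph{word at level $i$}.
A configuration $(\tau'_0,\dots,\tau'_n;\xi')$ is obtained from $u$ by a \emph{move at level $j$} if $j\leq\min\{m,n\}$ and
\[
\xi'\res j=\xi\res j,\qquad \tau'_i=\tau_i\ \text{ for all }i<j,\qquad \tau'_j\supsetneq\tau_j.
\]
A \emph{record} is a finite or infinite sequence of configurations in which each term after the first is obtained from its predecessor by a move.
The \emph{nested disjunction} $N=N(T,S)$ is the set of all infinite records.
\end{definition}

The level of a move is unique, since it is the least level whose word changes.
We code configurations by natural numbers.
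The finite records then form a computable tree, so $N$ is a $\Pi^0_1$ subset of $\nn^\nn$.

\begin{prop}\label{prop:dichotomy}
We have $N\leq^1_1P$.
Moreover, for every $x\in N$, either $x$ computes a member of $P$, or $x'$ computes a path through $S$.
\end{prop}

\begin{proof}
For $f\in P$, the configurations $(f\res n;\nil)$, $n\in\nn$, form an infinite record.

Let $x\in N$.
Suppose that some level is used by infinitely many moves of $x$, and let $j$ be the least such level.
From some stage on, all moves have level at least $j$.
From then on, the word at level $j$ changes only by proper extension, and it does so infinitely often.
The union of these words is an $x$-computable member of $P$.

Otherwise, for every $j$, almost all moves have level at least $j$.
Hence the first $j$ entries of the address are eventually defined and constant.
The addresses thus converge to a path through $S$, which is computable in $x'$.
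\end{proof}

\begin{definition}
A \emph{position} is a pair $(\sigma,r)$, where $\sigma$ is a nonempty finite record whose last configuration has depth $m\geq r$ and has the empty word at level $r$.
Its \emph{room} is $m-r$, and its \emph{address} is the address of that configuration.
Let $E(\sigma,r)$ be the set of finite records that extend $\sigma$ by zero or more moves, all at levels $\geq r$.
Let $[\sigma,r]$ be the set of infinite records that extend $\sigma$ by such moves.
\end{definition}

Fix $a\in\nn$ with $\lrangle{a}\in T$.
The following facts are immediate from the definition of a move, and we use them without further mention.
Let $(\sigma,r)$ be a position, and let $\sigma$ end in $(\tau_0,\dots,\tau_m;\xi)$.
\begin{enumerate}
\item Every $\rho\in E(\sigma,r)$ ends in a configuration of depth at least $r$, whose words below level $r$ are $\tau_0,\dots,\tau_{r-1}$ and whose address extends $\xi\res r$.
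\item If $(\rho,t)$ is a position with $\rho\in E(\sigma,r)$ and $t\geq r$, then $E(\rho,t)\subseteq E(\sigma,r)$.
\item $[\sigma,r]\neq\emptyset$, since we may write out a member of $P$ at level $r$.
\item For any $\xi'\in S$ extending $\xi\res r$, we may append the configuration
\[
(\tau_0,\dots,\tau_{r-1},\lrangle{a},\nil,\dots,\nil;\xi')
\]
to $\sigma$ by a move at level $r$.
We call this \emph{refreshing $(\sigma,r)$ with $\xi'$}.
\end{enumerate}

\begin{remark}
The model is a variant of the nested tape model of \cite[Section 5]{HK1}.
The difference that matters is that the address can be revised.
If $S$ were well-founded, the second case of Proposition \ref{prop:dichotomy} could not occur, and $N$ would lie inside the Muchnik degree of $P$.
The idea of turning a limit computation into a $\Pi^0_1$ problem by charging for each revision also underlies the bounded limit recursiveness of Cole and Simpson \cite{CS}.
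There, revisions are paid for by a finite counter; here they are paid for by progress in $T$.
\end{remark}

\subsection{Compactification}

The next proposition is an instance of Simpson's Embedding Lemma \cite{Sim07}, and the set constructed is essentially a hyperconcatenation in the sense of \cite{HK1}.
We include the proof because we need one of the two reductions to be uniform.

\begin{prop}\label{prop:compact}
If $T\subseteq 2^{<\nn}$, then there is a nonempty $\Pi^0_1$ set $Q\subseteq 2^\nn$ such that $Q\leq^1_1N$ and $N\leq^\omega_1Q$.
\end{prop}

\begin{proof}
We work in $3^\nn$, which is computably homeomorphic to $2^\nn$.
Let $Q$ be the set of paths through the computable tree of all strings
\[
\nu_0\fr\lrangle{2}\fr\nu_1\fr\lrangle{2}\fr\cdots\fr\nu_{n-1}\fr\lrangle{2}\fr\nu_n
\]
such that $\nu_0,\dots,\nu_n\in T$ and $\lrangle{|\nu_0|,\dots,|\nu_{n-1}|}$ codes a finite record.
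Given $x\in N$, let $\nu_i$ be the leftmost node of $T$ of length $x(i)$.
This produces a member of $Q$ uniformly in $x$.
Conversely, if $y\in Q$ contains infinitely many $2$'s, then the lengths of its blocks form a member of $N$.
Otherwise, a tail of $y$ belongs to $P$, and $N\leq^1_1P$.
\end{proof}

\section{Noncupping for Nonuniform Reductions}

\subsection{Feeding a Reduction with Its Own Output}

Fix $s\in[S]$.
A \emph{condition} is a position $(\sigma,r)$ whose address extends $s\res r$.
A condition $(\rho,t)$ \emph{strictly extends} $(\sigma,r)$ if $\rho\in E(\sigma,r)$, $\rho\neq\sigma$ and $t>r$.
In that case $[\rho,t]\subseteq[\sigma,r]$.

Suppose that a functional tries to compute a member of $P$ from $x\oplus G$.
We search the deep levels for a record that makes it produce more output.
This search may wander into dead ends of both $T$ and $S$, which $G$ cannot recognize.
However, the new output is itself a longer node of $T$, so writing it on an outer tape is a legal move, and this move erases the traces of the search.
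Thus the functional pays for the next search.

\begin{lemma}\label{lem:avoid}
Suppose that $G$ omits $P$, and let $e\in\nn$.
Every condition has a strict extension $(\rho,t)$ such that, for all $x\in[\rho,t]$, $\Phi_e(x\oplus G)$ is not a member of $P$.
Such an extension can be found effectively in $s\oplus G'$.
\end{lemma}

\begin{proof}
Let $(\sigma,r)$ be a condition, with words $\tau_0,\dots,\tau_{r-1}$ below level $r$.
For $\eta\in T$, put
\[
u(\eta)=(\tau_0,\dots,\tau_{r-1},\lrangle{a},\nil,\eta,\nil;\ s\res(r+3)).
\]
Here level $r+1$ is kept in reserve, level $r+2$ holds $\eta$, and the searches take place at levels $\geq r+3$.

We define records $\sigma_n\in E(\sigma,r)$ and nodes $\eta_n\in T$ such that $\sigma_n$ ends in $u(\eta_n)$ and $\eta_n\subseteq\Phi_e(\sigma_n\oplus G)$.
Let $\eta_0=\nil$, and obtain $\sigma_0$ by refreshing $(\sigma,r)$ with $s\res(r+3)$.
Given $\sigma_n$ and $\eta_n$, search for $\rho_n\in E(\sigma_n,r+3)$ with $|\Phi_e(\rho_n\oplus G)|>|\eta_n|$.
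There are three cases.

\medskip

\noindent
\emph{Case 1: there is no such $\rho_n$.}
Then $(\sigma_n,r+3)$ is a condition, and $\Phi_e(x\oplus G)$ is not total for any $x\in[\sigma_n,r+3]$.
We stop with this condition.

\medskip

\noindent
\emph{Case 2: the first $\rho_n$ found satisfies $\Phi_e(\rho_n\oplus G)\notin T$.}
The moves from $\sigma_n$ to $\rho_n$ have level at least $r+3$.
Hence $\rho_n$ ends in a configuration that has the empty word at level $r+1$, and whose address extends $s\res(r+3)$.
So $(\rho_n,r+1)$ is a condition, and we stop with it.

\medskip

\noindent
\emph{Case 3: the first $\rho_n$ found satisfies $\Phi_e(\rho_n\oplus G)\in T$.}
Put $\eta_{n+1}=\Phi_e(\rho_n\oplus G)$.
By monotonicity, $\eta_{n+1}\supsetneq\eta_n$.
The last configuration of $\rho_n$ agrees with $u(\eta_n)$ at all levels below $r+3$, and its address extends $s\res(r+3)$.
Therefore $u(\eta_{n+1})$ is obtained from it by a move at level $r+2$.
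Append $u(\eta_{n+1})$ to $\rho_n$ to get $\sigma_{n+1}$.

\medskip

Apart from $G$, this procedure uses only the finite data $\sigma$, $r$, $e$, $a$ and $s\res(r+3)$.
If Case 3 occurred for every $n$, then $\bigcup_n\eta_n$ would be a $G$-computable member of $P$.
Hence Case 1 or Case 2 eventually occurs, and gives the required strict extension.
The oracle $G'$ decides at each step which case holds.
\end{proof}

\begin{remark}
The lemma is in the spirit of the anticupping theorems for concatenation and hyperconcatenation in \cite{HK2}.
What makes it work for nonuniform reductions is that both outcomes leave a condition of the same kind, so the argument can be repeated for the next functional.
\end{remark}

\subsection{A Basis Theorem over Every Oracle}

\begin{theorem}\label{thm:basis}
Let $s\in[S]$.
\begin{enumerate}
\item If each of $G_0,G_1,\dots$ omits $P$, then there is $x\in N$ such that $x\oplus G_n$ omits $P$ for every $n$.
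\item If $G$ omits $P$, then there is $x\in N$ such that $x\oplus G$ omits $P$ and $(x\oplus G)'\equiv_Ts\oplus G'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Start from the condition $(\sigma_0,0)$, where $\sigma_0$ consists of the single configuration $(\nil;\nil)$.
For any sequence of conditions $(\sigma_n,r_n)$, each strictly extending the previous one, $x=\bigcup_n\sigma_n$ is an infinite record lying in every $[\sigma_n,r_n]$.
Since $r_n\to\infty$, the addresses of $x$ converge to $s$.

(1) Apply Lemma \ref{lem:avoid} once for each pair $(e,G_n)$.

(2) Alternate Lemma \ref{lem:avoid} with the following step, which decides the jump as in Friedberg's inversion theorem.
Given $(\sigma,r)$ and $e$, refresh with $s\res(r+2)$ to get a record $\sigma^*$.
Ask $G'$ whether some $\rho\in E(\sigma^*,r+2)$ makes the computation of $\Phi_e$ on input $e$ halt with oracle $\rho\oplus G$.
If so, pass to $(\rho,r+1)$ for the first such $\rho$.
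If not, pass to $(\sigma^*,r+2)$.
In either case we obtain a strict extension that decides whether $e\in(x\oplus G)'$.
The construction is computable in $s\oplus G'$, so $(x\oplus G)'\leq_Ts\oplus G'$.
Conversely, $s\leq_Tx'$ and $G'\leq_T(x\oplus G)'$.
\end{proof}

\begin{cor}\label{cor:muchnik}
For every $R\subseteq\nn^\nn$, if $P\leq^\omega_1N\otimes R$, then $P\leq^\omega_1R$.
\end{cor}

\begin{proof}
If some $G\in R$ omits $P$, then Theorem \ref{thm:basis} gives a member $x\oplus G$ of $N\otimes R$ that omits $P$.
\end{proof}

\begin{remark}
In Theorem \ref{thm:basis} (1), the oracles $G_n$ need not be compatible: $G_0\oplus G_1$ may compute a member of $P$.
Taking the $G_n$ to list a countable Turing ideal with no member of $P$, we see that such an ideal can always be enlarged to meet $N$ without meeting $P$.
\end{remark}

\section{Noncupping for Piecewise Computable and Learnable Reductions}

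\subsection{Finitely Many Algorithms}

For the finer reducibilities we prove more: any $R$ that solves $P$ with the help of $N$ already solves $N$.
We first feed several functionals at once, giving each its own tape.

\begin{lemma}\label{lem:feed}
Let $\ell\geq1$, and let $\sigma$ be a finite record ending in $(\tau_0,\dots,\tau_{q-1},\nil,\dots,\nil;\xi)$, where $|\xi|\geq q+\ell$.
For $\vec\eta\in T^\ell$, let $u(\vec\eta)$ be this configuration with $\eta_0,\dots,\eta_{\ell-1}$ placed at the levels $q,\dots,q+\ell-1$.
Let $\Gamma_0,\dots,\Gamma_{\ell-1}$ be Turing functionals, and let $G\in\nn^\nn$ satisfy the following condition.
\begin{itemize}
\item[$(*)$] Whenever $\rho\in E(\sigma,q)$ ends in some $u(\vec\eta)$, there are $x\in[\rho,q+\ell]$ and $i<\ell$ such that $\Gamma_i(x\oplus G)\in P$.
\end{itemize}
Then $G$ computes a member of $N$, by a procedure depending only on $\sigma$, $q$ and indices of the $\Gamma_i$, and effectively so.
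\end{lemma}

\begin{proof}
We build $\sigma=\sigma_0\subsetneq\sigma_1\subsetneq\cdots$ in $E(\sigma,q)$.
Each $\sigma_n$ ends in some $u(\vec\eta)$ with $\eta_i\subseteq\Gamma_i(\sigma_n\oplus G)$ for all $i<\ell$.
Given $\sigma_n$, search for $\rho\in E(\sigma_n,q+\ell)$, $i<\ell$ and $\eta\in T$ such that
\[
\eta_i\subsetneq\eta\subseteq\Gamma_i(\rho\oplus G).
\]
The search succeeds, because a sufficiently long initial segment of the record $x$ given by $(*)$ will do.
Let $\vec\eta\,'$ be $\vec\eta$ with $\eta_i$ replaced by $\eta$.
Then $u(\vec\eta\,')$ is obtained from the last configuration of $\rho$ by a move at level $q+i$, and we append it to $\rho$ to get $\sigma_{n+1}$.
The union $\bigcup_n\sigma_n$ belongs to $N$.
\end{proof}

\begin{prop}\label{prop:finite}
For every $R\subseteq\nn^\nn$, if $P\leq^{<\omega}_1N\otimes R$, then $N\leq^1_1R$.
\end{prop}

\begin{proof}
Let $\Gamma_0,\dots,\Gamma_{\ell-1}$ witness the hypothesis, where $\ell\geq1$.
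Fix $\xi\in S$ of length $\ell$.
Let $\sigma$ consist of the single configuration $(\nil,\dots,\nil;\xi)$, and put $q=0$.
Every position $(\rho,\ell)$ has $[\rho,\ell]\neq\emptyset$, so $(*)$ holds for every $G\in R$.
Now apply Lemma \ref{lem:feed}.
\end{proof}

\subsection{Learners and Teams}

We combine Lemma \ref{lem:feed} with the locking argument of Blum and Blum \cite{BB}.

\begin{prop}\label{prop:team}
Let $R\subseteq\nn^\nn$ and $k\geq1$.
If a team of $k$ learners witnesses $P\leq^{<\omega}_\omega N\otimes R$, then a team of $k^2$ learners witnesses $N\leq^{<\omega}_\omega R$.
In particular, if $P\leq^1_\omega N\otimes R$, then $N\leq^1_\omega R$.
\end{prop}

\begin{proof}
Let $\Psi_0,\dots,\Psi_{k-1}$ be the team, and fix $G\in R$.
We say that $\Psi_i$ is \emph{locked} on a position $(\sigma,r)$ if $\Psi_i(\rho\oplus G)=\Psi_i(\sigma\oplus G)$ for all $\rho\in E(\sigma,r)$.
This property is $\Pi^0_1$ in $G$.
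It is inherited by every position $(\rho,t)$ with $\rho\in E(\sigma,r)$ and $t\geq r$.

\begin{claim}
Let $(\rho,t)$ be a position with room at least $d+1$.
Let $J$ be a set of members of the team, none of which is locked on any position $(\rho',t+1)$ that has room at least $d$ and satisfies $\rho'\in E(\rho,t)$.
Then there is $x\in[\rho,t]$ such that every learner in $J$ diverges on $x\oplus G$.
\end{claim}

To see this, fix $f\in P$, and let $\xi$ be the address of $(\rho,t)$.
At stage $n\geq1$, make the move at level $t$ that puts $f\res n$ at level $t$, the empty word at all deeper levels, and $\xi$ as the address.
If $\rho'$ is the resulting record, then $(\rho',t+1)$ is a position with room at least $d$.
If $J\neq\emptyset$, take the next learner of $J$ in cyclic order, and extend $\rho'$ within $E(\rho',t+1)$ so that this learner changes its conjecture.
This extension alters neither the words at levels $\leq t$ nor the first $t$ entries of the address, so the move of the next stage is legal.
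The union of these records proves the Claim.

\medskip

Let $m(d)$ be the largest number of members of the team that are locked on one and the same position with room at least $d$.
Such positions exist, since $S$ has nodes of every length.
If $m(d)=0$, then the Claim gives $x\in N$ such that the whole team diverges on $x\oplus G$, which is impossible.
Hence $k\geq m(0)\geq m(1)\geq\dots\geq1$.
Put $h=k+2$.
Two consecutive terms of $m(0),m(h),\dots,m(kh)$ must be equal, so there are $j<k$ and $1\leq\ell\leq k$ with
\begin{equation}\label{eq:stable}
m(jh)=m((j+1)h)=\ell.
\end{equation}

A \emph{$(j,\ell)$-candidate} is a triple $(\sigma,r,I)$, where $(\sigma,r)$ is a position with room at least $(j+1)h$, and $I$ is a set of $\ell$ members of the team.
It is \emph{correct} if every member of $I$ is locked on $(\sigma,r)$.
To each candidate we attach the following procedure with oracle $G$.
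Refresh $(\sigma,r)$ with its own address $\xi$ to get $\sigma^*$.
Then run the procedure of Lemma \ref{lem:feed} for $\sigma^*$, $q=r+1$, and the $\ell$ functionals with indices $\Psi_i(\sigma\oplus G)$, where $\Psi_i\in I$.

Assume \eqref{eq:stable}, and let $(\sigma,r,I)$ be correct.
We check $(*)$.
Let $\rho\in E(\sigma^*,q)$ end in some $u(\vec\eta)$, and put $t=q+\ell$.
Since $t\leq r+k+1$, the position $(\rho,t)$ has room
\[
|\xi|-t\geq(j+1)h-(k+1)=jh+1.
\]
All members of $I$ are locked on every position $(\rho',t+1)$ with $\rho'\in E(\rho,t)$.
If such a position has room at least $jh$, then no further learner is locked on it, because $m(jh)=\ell$.
By the Claim, there is $x\in[\rho,t]$ such that all learners outside $I$ diverge on $x\oplus G$.
So some $\Psi_i\in I$ solves $P$ on $x\oplus G$.
As it is locked on $(\sigma,r)$, its final conjecture is $\Psi_i(\sigma\oplus G)$.
Thus $(*)$ holds, and the attached procedure computes a member of $N$.

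Finally, for each $j<k$ and $1\leq\ell\leq k$, define a learner $\Theta_{j,\ell}$, independently of $G$, as follows.
It lists all $(j,\ell)$-candidates effectively.
On input $G\res n$, it conjectures an index of the procedure attached to the first candidate that has not been found incorrect within $n$ steps.
If $(j,\ell)$ satisfies \eqref{eq:stable} for $G$, then a correct candidate exists, and $\Theta_{j,\ell}$ converges to the procedure attached to the first one.
Hence $\Theta_{j,\ell}$ solves $N$ on $G$.
\end{proof}

\section{Degree Structures}

\subsection{Superfluous Problems}

It remains to choose $S$ so that $N(T,S)$ is not too easy.
We use the Gandy basis theorem in the following form (see Sacks \cite[Chapter III]{Sacks}): every nonempty $\Sigma^1_1$ subset of $\nn^\nn$ has a member $z$ such that Kleene's $\mathcal{O}$ is not hyperarithmetical in $z$.

\begin{lemma}\label{lem:choice}
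Let $P\subseteq\nn^\nn$ be $\Pi^0_1$, and let $C\subseteq\nn^\nn$ be $\Sigma^1_1$ with $P\not\leq^\omega_1C$.
Then there are $z\in C$ and a computable ill-founded tree $S$ such that $z$ omits $P$ and $z'$ omits $[S]$.
\end{lemma}

\begin{proof}
The set of $z\in C$ that omit $P$ is nonempty and $\Sigma^1_1$.
Choose a member $z$ such that $\mathcal{O}$ is not hyperarithmetical in $z$.
The set of indices of computable trees having a $z'$-computable path is arithmetical in $z$.
It therefore differs from the set of indices of computable ill-founded trees, which contains it and is $\Sigma^1_1$-complete.
\end{proof}

The next theorem includes the Main Theorem.

\begin{theorem}\label{thm:main}
Let $P\subseteq\nn^\nn$ be a nonempty $\Pi^0_1$ set, and let $C\subseteq\nn^\nn$ be a $\Sigma^1_1$ set with $P\not\leq^\omega_1C$.
Then there is a nonempty $\Pi^0_1$ set $Q\subseteq\nn^\nn$ such that $Q\not\leq^\omega_1C$, and $Q$ is $r$-superfluous for $P$ for each of the seven reducibilities $\leq_r$.
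If $P\subseteq2^\nn$, then we may take $Q\subseteq2^\nn$.
\end{theorem}

\begin{proof}
Write $P=[T]$ for a computable tree $T$, taking $T\subseteq2^{<\nn}$ if $P\subseteq2^\nn$.
Choose $z$ and $S$ by Lemma \ref{lem:choice}, and put $N=N(T,S)$.
By Proposition \ref{prop:dichotomy}, $N\leq^1_1P$ and $z$ omits $N$.
Hence $N\not\leq^\omega_1C$.

Suppose that $P\leq_rN\otimes R$.
If $\leq_r$ is Muchnik reducibility, then $P\leq_rR$ by Corollary \ref{cor:muchnik}.
Otherwise we have $N\leq_rR$: this follows from Proposition \ref{prop:team} if $\leq_r$ is $\leq^1_\omega$ or $\leq^{<\omega}_\omega$, and from Proposition \ref{prop:finite} in the remaining four cases.
Pairing the output of this reduction with its input gives $N\otimes R\leq_rR$, and so $P\leq_rR$.
Thus $Q=N$ is as required.

If $P\subseteq2^\nn$, take $Q$ from Proposition \ref{prop:compact} instead.
Since $N\leq^\omega_1Q$, we have $Q\not\leq^\omega_1C$.
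Since $Q\leq^1_1N$, we have $Q\leq^1_1P$, and $P\leq_rQ\otimes R$ implies $P\leq_rN\otimes R$.
\end{proof}

\begin{cor}\label{cor:anticup}
In each of the seven lattices of degrees of nonempty $\Pi^0_1$ subsets of $2^\nn$, every nonzero degree has the strong anticupping property.
Indeed, for every special $\Pi^0_1$ set $P\subseteq2^\nn$, a single special $\Pi^0_1$ set witnesses this in all seven lattices.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with $C=\{0^\nn\}$.
\end{proof}

\begin{remark}
Corollary \ref{cor:anticup} needs no hyperarithmetical theory.
One may take for $S$ a fixed computable tree whose only path has Turing degree $\dg{0}''$.
An index of $Q$ is then computable from an index of $P$, and every member of $Q$ either computes a member of $P$ or has jump above $\dg{0}''$.
\end{remark}

\subsection{The Muchnik Lattice}

Let $\mathcal{S}_w$ be the lattice of Muchnik degrees of nonempty $\Pi^0_1$ subsets of $\nn^\nn$.
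By passing to Skolem functions, one sees that these are exactly the Muchnik degrees of nonempty $\Sigma^0_3$ sets.

\begin{theorem}\label{thm:lattice}
The following hold both in $\mathcal{P}^\omega_1$ and in $\mathcal{S}_w$.
\begin{enumerate}
\item Every $\dg{a}$ is the least upper bound of $\{\dg{b}:\dg{b}\ll\dg{a}\}$.
\item If $\dg{c}<\dg{a}$, then there is $\dg{d}$ with $\dg{c}<\dg{d}<\dg{a}$ such that, for every $\dg{x}\geq\dg{c}$, $\dg{a}\leq\dg{d}\vee\dg{x}$ implies $\dg{a}\leq\dg{x}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, whenever $\dg{a}\not\leq\dg{c}$ there is $\dg{b}\ll\dg{a}$ with $\dg{b}\not\leq\dg{c}$.
This is (1).
For (2), take such a $\dg{b}$ and put $\dg{d}=\dg{b}\vee\dg{c}$.
Then $\dg{c}<\dg{d}\leq\dg{a}$.
If $\dg{x}\geq\dg{c}$ and $\dg{a}\leq\dg{d}\vee\dg{x}=\dg{b}\vee\dg{x}$, then $\dg{a}\leq\dg{x}$.
Taking $\dg{x}=\dg{c}$ shows that $\dg{d}\neq\dg{a}$.
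\end{proof}

\begin{cor}
Every degree in $\mathcal{P}^\omega_1$ is the least upper bound of the noncuppable degrees below it.
Hence the noncuppable degrees have no upper bound other than the top degree, and an automorphism of $\mathcal{P}^\omega_1$ that fixes each of them is the identity.
\end{cor}

\begin{proof}
Let $\dg{b}\ll\dg{a}$.
If $\dg{b}\vee\dg{x}=\dg{1}$, then $\dg{x}\geq\dg{a}\geq\dg{b}$, so $\dg{x}=\dg{1}$.
Thus $\dg{b}$ is noncuppable, and Theorem \ref{thm:lattice} (1) applies.
Automorphisms preserve least upper bounds.
\end{proof}

\begin{remark}~
\begin{enumerate}
\item The existence of some $\dg{d}$ strictly between $\dg{c}$ and $\dg{a}$ is the density theorem of Binns, Shore and Simpson \cite{BSS}, whose proof also uses hyperarithmetical theory.
What Theorem \ref{thm:lattice} (2) adds is that $\dg{d}$ can be chosen superfluous in the interval.
\item The class $\Sigma^0_3$ cannot be replaced by $\Pi^0_3$.
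The set of all noncomputable functions is $\Pi^0_3$, and its Muchnik degree is the least nonzero one.
No nonzero degree is superfluous for it.
\item For the six finer reducibilities, Theorem \ref{thm:main} produces a superfluous problem not reducible to $C$ only under the hypothesis $P\not\leq^\omega_1C$.
We have not determined whether Theorem \ref{thm:lattice} (1) holds in those six lattices.
\end{enumerate}
\end{remark}

\end{document}
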